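# Multiple change-point detection for high-dimensional time series under arbitrary serial dependence via Hankel determinants

Claude

*Autonomous unpublished manuscript*

## Abstract

Guarantees for segmenting the second-order structure of a time series normally require weak serial dependence, and both the thresholds and the rates depend on how weak it is. In this paper, we show that for Gaussian series this requirement can be removed. Our tool is the log-determinant of a Hankel matrix filled with consecutive observations. We prove that, for every stationary Gaussian process, it concentrates as sharply as a sum of independent variables.

We propose Hankel Determinant Segmentation (HDS), which controls false detections in finite samples, in any dimension and under any autocorrelation. For changes in scale, it attains the minimax spacing and localization rates of independent data, uniformly over all spectral measures with infinite support. Under bounded cross-dependence, a sparsified version is minimax at every sparsity level. For general changes between independent segments with a continuous log spectral ratio, a filtered version has exponentially small error whenever the test that knows both spectra does.

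## 1 Introduction

Changes in the second-order structure of a univariate time series have a long literature; see Inclán and Tiao (1994) and Davis et al. (2006). For high-dimensional series, Cho and Fryzlewicz (2015) introduced Sparsified Binary Segmentation (SBS), which adds up thresholded CUSUM statistics of wavelet periodograms. Their theory asks for summable autocorrelations, jumps bounded away from zero, and change-points of order $T^\Theta$ apart with $\Theta>3/4$, where $T$ is the sample size. They calibrate the threshold by simulating fitted AR(1) models, and they show by example that high autocorrelation produces spuriously large CUSUM statistics.

We first recall what has been achieved since. For data that are independent over time, optimal rates are known for sparse changes in the mean (Liu et al., 2021; Pilliat et al., 2023) and for changes in variance and covariance (Wang et al., 2021; Moen, 2024). Weakly dependent series are treated by Preuss et al. (2015), Zhang and Chan (2023) and Bastian et al. (2026). Luo et al. (2026) obtain optimal localization of moment changes under exponentially fast mixing.

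Some restriction on the dependence appears to be unavoidable. For changes in the mean, dependence reduces the effective sample size (Liu et al., 2021). Under strong long memory, sums of squares converge more slowly than $T^{-1/2}$ (Taqqu, 1975). For general ergodic series, the number of change-points cannot be estimated at all (see Khaleghi and Ryabko, 2013).

In this paper, we show that for second-order changes in Gaussian series the obstacle is the use of sums of squares. We replace them by log Hankel determinants and obtain the following.

* One explicit threshold is valid for all stationary Gaussian processes (Theorems 1 and 2).
* In a panel of $d$ series, a change of size $\theta$ in a log-variance is found at spacing of order $\theta^{-2}\log(dT)$. All $N$ such changes are located to within order $\theta^{-2}\log(2N)$. The constants do not depend on the autocorrelation, and the rates cannot be improved for white noise (Theorem 2, Proposition 1).
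* Under bounded cross-dependence, sparsified aggregation attains the white noise minimax boundary for any number of changing series (Theorem 3).
* General changes in auto- and cross-spectra are found with a constant multiple of the data needed by an oracle, in the regime where the oracle's error is exponentially small. The constant does not depend on the baseline spectrum (Theorem 4).

The key observation is that $2k-1$ consecutive values of a stationary Gaussian process have exactly the law of a sum of at most $k$ independent random sinusoids. Each sinusoid contributes a Hankel matrix of rank at most two, and so has limited influence on the log-determinant, however large its amplitude.

The representation by sinusoids goes back to Carathéodory and underlies the method of Pisarenko (1973). Determinants of sample autocorrelations were used for order selection by Beguin et al. (1980), and Hankel determinants of random moment sequences were studied by Dette and Tomecki (2015). We are not aware of an earlier version of Theorem 1. Our selection of intervals follows Baranowski et al. (2019), Pilliat et al. (2023) and Fryzlewicz (2024).

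Section 2 develops the method for a generic panel, and Section 3 treats general changes in multivariate time series. All proofs are in the Appendix.

## 2 The HDS algorithm in a generic setting

We observe $Y^{(j)}_t$ for $t=1,\dots,T$ and $j=1,\dots,d$. The change-points are $0=\eta_0<\eta_1<\dots<\eta_{N+1}=T$, and $\delta_q=\min(\eta_q-\eta_{q-1},\eta_{q+1}-\eta_q)$. Our only standing assumption is the following.

**(A1)** On each segment $(\eta_q,\eta_{q+1}]$, each $Y^{(j)}$ is distributed as a stretch of a zero-mean stationary Gaussian process, with spectral measure $F^{(j)}_q$.

Nothing is assumed about the dependence between series or between segments. The spectral measures may have poles, gaps, atoms and singular parts. We call a spectral measure *non-degenerate* if its support is infinite, which excludes only finite sums of sinusoids. Throughout, $\alpha\in(0,1/4]$ is the error level, and $c,C$ are positive constants whose values may change.

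### 2.1 A replacement for the sum of squares

For observations $Y_1,\dots,Y_{2k-1}$, let
$$H_k=(Y_{a+b-1})_{a,b=1}^k,\qquad L_k=\frac2k\log|\det H_k|.$$
Multiplying the series by $\sigma$ adds $\log\sigma^2$ to $L_k$, as it does to the logarithm of the sample variance.

**Theorem 1.** *Let $Y$ be a zero-mean stationary Gaussian process with spectral measure $F$. Then $\det H_k$ is either almost surely zero or almost surely non-zero, and the latter holds if $F$ is non-degenerate. In the latter case, $\ell_k(F)=\mathbb EL_k$ is finite and*
$$\mathbb E\exp\{\lambda(\log|\det H_k|-\mathbb E\log|\det H_k|)\}\le(\cos\pi\lambda)^{-2k},\qquad|\lambda|<1/2.\tag{1}$$
*Moreover:*

*(i) for $0<x\le k$, we have $\mathbb P\{|L_k-\ell_k(F)|>14\sqrt{x/k}\}\le2e^{-x}$;*

*(ii) if $F$ is non-degenerate and $e^{\gamma-\beta}F\le G\le e^{\gamma+\beta}F$ with $0\le\beta\le1$, then $|\ell_k(G)-\ell_k(F)-\gamma|\le14\beta$.*

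As an example, take a random sinusoid plus noise of a tiny, unknown amplitude and arbitrary autocorrelation. Its sample variance does not concentrate, whereas $L_k$ does, at the rate $k^{-1/2}$. The mean $\ell_k(F)$ is unknown, but it cancels when two blocks are compared.

### 2.2 Segmentation for high-dimensional data

For $w=2k\in\{2,4,8,\dots\}$, split time into blocks $B_{w,i}=((i-1)w,iw]$. Let $L^{(j)}_{w,i}$ be $L_k$ computed from the last $2k-1$ entries of series $j$ in $B_{w,i}$, and put
$$D^{(j)}_{w,i}=L^{(j)}_{w,i+1}-L^{(j)}_{w,i-1}.$$
Any such difference is set to zero if a block leaves $[1,T]$ or a determinant vanishes. Let $x_w=\log\{8dT^2/(\alpha w^2)\}$.

**Rule 1.** Series $j$ flags the interval $J_{w,i}=B_{w,i-1}\cup B_{w,i}\cup B_{w,i+1}$ if $k\ge x_w$ and $|D^{(j)}_{w,i}|>28\sqrt{x_w/k}$.

**HDS algorithm**

**Step 1.** Collect all flagged intervals.

**Step 2.** Output a shortest one, and discard it together with all those that meet it. Repeat until none is left. Let $\widehat N$ be the number of output intervals.

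**Step 3** (Rule 1 only). For each output interval $J_{w,i}$, let $j$ be the smallest index of a series that flags some interval lying between the two neighbouring output intervals. The ends of the sample serve as missing neighbours. Start from the block $B_{w,i}$. Halve the current block and its two neighbours, and move to whichever of the six halves has the largest $|D^{(j)}|$. Continue until the block has length two, and take its last point as the estimate $\widehat\eta_q$.

### 2.3 Consistency of the HDS algorithm

An interval *covers* $\eta$ if it contains $\eta$ and $\eta+1$. We call the output *valid* if every output interval covers a change-point. Since these intervals are disjoint, validity implies $\widehat N\le N$. We say that $\eta_q$ is *isolated within $\delta$* if an output interval of length at most $\delta$ covers $\eta_q$ and no other change-point.

Series $j$ has a *gain change of size* $\theta\in(0,1]$ at $\eta_q$ if $F^{(j)}_{q-1}$ is non-degenerate and, for some $|\gamma|\ge\theta$,
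$$e^{\gamma-\theta/28}F^{(j)}_{q-1}\le F^{(j)}_q\le e^{\gamma+\theta/28}F^{(j)}_{q-1}.$$
Any jump of at least $\theta$ in $\log\sigma_t^2$ in the multiplicative model $Y_t=\sigma_tZ_t$ qualifies, provided that $Z$ is non-degenerate. For the sharpest localization we also use the following condition.

**(A2)** At each $\eta_q$, at least one series has a gain change of size $\theta$. Every series without such a change is a stationary Gaussian stretch on $(\eta_{q-1},\eta_{q+1}]$.

**Theorem 2.** *Assume (A1) and use Rule 1. There is an absolute constant $C$ such that the following hold with probability at least $1-\alpha$.*

*(a) The output is valid.*

*(b) If some series has a gain change of size $\theta$ at $\eta_q$, then $\eta_q$ is isolated within every $\delta\le\delta_q$ that satisfies*
$$\delta\theta^2\ge C\log\frac{dT}{\alpha\delta}.\tag{2}$$

*(c) If (A2) holds and $\delta=\min_q\delta_q$ satisfies (2), then $\widehat N=N$ and*
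$$\max_q|\widehat\eta_q-\eta_q|\le C\theta^{-2}\log(N/\alpha).$$

### 2.4 Sparsified aggregation

If the series can be copies of one another, nothing is gained by adding their statistics. Under limited cross-dependence, many individually undetectable changes can be pooled.

**(A3)** $Y^{(j)}_t=\sigma^{(j)}_tZ^{(j)}_t$, where $\sigma_t^{(j)}>0$ is constant on each segment and the $Z^{(j)}$ are jointly Gaussian, each zero-mean, stationary and non-degenerate. For a known $K\ge1$, we have $\operatorname{var}(\sum_jU_j)\le K\sum_j\operatorname{var}(U_j)$ whenever each $U_j$ is a linear combination of values of $Z^{(j)}$.

Independent series have $K=1$. The autocorrelations remain arbitrary and may differ across the panel.

We borrow the thresholded sum from SBS. Its null mean is unknown, so we subtract the same sum computed two blocks earlier. For a given $(w,i)$, write $x=x_w-\log d$ and
$$W_j=\sqrt kD^{(j)}_{w,i},\qquad W'_j=\sqrt kD^{(j)}_{w,i-2},\qquad S(g)=\sum_{j=1}^d\{g(W_j)-g(W_j')\}.$$
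For those $l=0,1,\dots$ with $s_l=2^{-l}\sqrt{dx}\ge1/2$, let
$$\tau_l^2=A\Big(1+l+\frac{x+l}{s_l}\Big),\qquad g_l(u)=(|u|-\tau_l)_+.$$
Also let $g_*(u)=\sqrt{1+u^2}$.

**Rule 2.** Flag $B_{w,i-3}\cup\dots\cup B_{w,i+1}$, if it lies in $[1,T]$, when $S(g_*)>A(\sqrt{dx}+x)$, or when $S(g_l)>s_l\tau_l/2$ for some $l$ with $\tau_l\le\sqrt k$.

Define
$$\rho(s,\delta)=\log\Big(1+\frac{\sqrt{d\log\{T/(\alpha\delta)\}}}{s}\Big)+\frac{\log\{T/(\alpha\delta)\}}{s}.$$

**Theorem 3.** *Assume (A3). There are constants $A$ and $C$, depending only on $K$, such that with probability at least $1-\alpha$ the output of Rule 2 is valid and has the following property. Suppose that exactly $s\ge1$ of the functions $\log(\sigma_t^{(j)})^2$ jump at $\eta_q$, each by at least $\theta\le1$ in absolute value. Then $\eta_q$ is isolated within every $\delta\in[40,\delta_q]$ that satisfies $\delta\theta^2\ge C\rho(s,\delta)$.*

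### 2.5 Optimality

In the next result, all observations are independent and only their variances change.

**Proposition 1.** *Let $\theta\le1/4$, and let $\delta\le T/4$ be a positive integer.*

*(a) Consider testing standard white noise against all panels with $N\ge1$, spacing at least $\delta$, and $s$ log-variances jumping by at least $\theta$ at each change-point. If a test has both error probabilities at most $\alpha$, then $\delta\theta^2\ge c\rho(s,\delta)$.*

*(b) Let $d=1$ and $T=2\delta(N+1)$, and let $r\le\delta$ be a positive integer. Suppose that an estimator achieves $\max_q|\widehat\eta_q-\eta_q|<r/2$ with probability at least $1-\alpha$ for all series with $N$ jumps of size $\theta$ and spacing at least $\delta$. Then $r\ge\theta^{-2}\log\{N/(4\alpha)\}$.*

Note that $\rho(1,\delta)\asymp\log\{dT/(\alpha\delta)\}$. Thus, for changes in scale, white noise is a least favourable case up to constants among all non-degenerate stationary Gaussian processes.

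## 3 The HDS algorithm for multivariate time series

### 3.1 Reduction to a panel

Let $\mathbf X_t$ be a zero-mean $p$-variate Gaussian series that is stationary on each segment. As in Cho and Fryzlewicz (2015), we pass to pairwise combinations of its components. We use the $d=p^2$ series
$$X^{(j)}_t,\qquad X^{(j)}_t+X^{(l)}_t,\qquad X^{(j)}_t+X^{(l)}_{t-1}\qquad(j<l).$$
Their spectral measures determine the spectral matrix of $\mathbf X$. Indeed, the second kind gives the real parts of the cross-spectra, and the third kind then gives the imaginary parts. Hence every change in an auto- or cross-covariance changes at least one of these series. The lag does no harm, because none of our statistics uses the first entry of a block.

For example, let $\mathbf X_t=\boldsymbol\Sigma_t^{1/2}\mathbf Z_t$, with $\boldsymbol\Sigma_t$ positive definite and $\mathbf Z$ made of independent copies of any non-degenerate process. Every change in $\boldsymbol\Sigma_t$ is then a gain change in some series of the panel, and Theorem 2(a)–(b) applies.

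### 3.2 General changes in the spectrum

Suppose now that a spectral measure $F$ changes to $e^\varphi F$, where $\varphi$ is any continuous even function on the circle. How visible this is depends on $F$, which may put almost no mass where $\varphi\ne0$. The natural benchmark is therefore an oracle who knows both spectra.

Let $\mathbf T_n(F)$ be the covariance matrix of $n$ consecutive observations. Let $e^{u_1},\dots,e^{u_n}$ be the eigenvalues of $\mathbf T_n(F)^{-1}\mathbf T_n(e^\varphi F)$, and put
$$I_n(F,\varphi)=\sum_{i=1}^nu_i^2.$$
Since $|u_i|\le\|\varphi\|_\infty$, the Kullback–Leibler divergence between the two laws is at most $C_\varphi I_n$. The error probabilities of any test between them thus add up to at least $\frac12e^{-C_\varphi I_n}$. So the oracle's error can be exponentially small in $n$ only if $I_n$ is of order $n$.

The statistic $D$ may miss such a change, because increases and decreases at different frequencies can cancel. To prevent this, we mix the two blocks. We identify a real even trigonometric polynomial $f$ with the symmetric filter that it defines. Let $(fY)^+$ and $(fY)^-$ be the filtered series at positions $w/4+2,\dots,w/4+2k$ within $B_{w,i+1}$ and $B_{w,i-1}$, respectively. Here $k\le w/4$ and $\deg f\le w/4$. Put
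$$D(f,f',k)=L_k\{(fY)^++(f'Y)^-\}-L_k\{(f'Y)^++(fY)^-\}.$$

Under stationarity, the two arguments have the same law. Across a change between independent segments, the choice $f/f'=e^{\varphi/2}$ would give them the spectral ratio
$$\frac{e^{2\varphi}+1}{2e^\varphi}=\cosh\varphi\ge1,$$
which leaves no room for cancellation. Since $\varphi$ is unknown, we search over filters. Fix an enumeration $(a_r,h_r)_{r\ge1}$ of all pairs of even trigonometric polynomials with rational coefficients, and let $x=\log(2dT^3/\alpha)$.

**Rule 3.** Flag $J_{w,i}$ if $|D(h_r^ma_r,h_r^m,k)|>28\sqrt{x/k}$ for some series and some $r\le w$, $0\le m<w$ and $x\le k\le w/4$ for which both filters have degree at most $w/4$.

**Theorem 4.** *Assume (A1) and use Rule 3. With probability at least $1-\alpha$, the output is valid and has the following property. Suppose that, for some series, the two segments adjacent to $\eta_q$ are independent and have spectral measures $F$ and $e^\varphi F$, with $F$ non-degenerate and $\varphi$ continuous. If, for some $\varepsilon>0$ and some $n$,*
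$$I_n(F,\varphi)\ge\varepsilon n,\qquad n\ge C\log(dT/\alpha),\qquad\delta_q\ge Cn,$$
*then $\eta_q$ is isolated within $Cn$. The constant $C$ depends only on $\varphi$ and $\varepsilon$, and not on $F$.*

Suppose, for instance, that $\varphi\not\equiv0$ and that the density of the absolutely continuous part of $F$ has an integrable logarithm. Apply Szegő's theorem (Simon, 2005) to $F$, $e^\varphi F$ and their average. It gives
$$\frac{I_n}{8n}\ge\frac1n\sum_i\log\cosh(u_i/2)\to\frac1{2\pi}\int_{-\pi}^{\pi}\log\cosh(\varphi/2)\,d\omega>0.$$
The change is therefore found at spacing of order $\log(dT/\alpha)$, with no rate of decay for the autocorrelations. In particular, for independent segments, any change between two continuous, positive definite spectral density matrices is found at spacing of order $\log(pT/\alpha)$. The constant depends only on the spectra of one affected pair of components.

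### 3.3 Remarks on implementation

The three rules can be run together by splitting $\alpha$, and each evaluates polynomially many determinants. We have not optimized the constants and report no numerical experiments. The constant in Theorem 4 depends on the enumeration of filters and is not explicit, so Rule 3 establishes what is attainable and is not a practical proposal. The results assume exactly Gaussian data and exact arithmetic. Rounding acts as a noise floor, below which spectral information is lost.

## Appendix A: Proof of Theorem 1

**Lemma 1.** *Let $\xi,\xi'$ be independent standard normal variables, and let $R\ne0$ be a polynomial of degree at most two. Then $\mathbb E|R(\xi)/R(\xi')|^\lambda\le1/\cos\pi\lambda$ for $|\lambda|<1/2$.*

**Proof.** Factorize $R$ and apply the Cauchy–Schwarz inequality. It then suffices to show that
$$V=\log|\xi-z|-\log|\xi'-z|$$
satisfies $\mathbb Ee^{\kappa V}\le1/\cos(\pi\kappa/2)$ for $z\in\mathbb C$ and $|\kappa|<1$. As $V$ is symmetric, $\mathbb Ee^{\kappa V}=\mathbb E\cosh\kappa V$. Replacing $z$ by its real part does not decrease $|V|$, so we take $z$ real.

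Let $\vartheta$ be the angle, modulo $\pi$, between the diagonal and the vector $(\xi-z,\xi'-z)$. Its density is proportional to
$$\int_{\mathbb R}|r|\exp(-r^2/2+\sqrt2\,zr\cos\vartheta)\,dr=\Gamma(\cos^2\vartheta),$$
where $\Gamma$ is a power series with non-negative coefficients, and hence is convex on $[0,1]$.

Now $|V|=|\log|\tan(\vartheta+\pi/4)||$ is invariant under $\vartheta\mapsto-\vartheta$ and $\vartheta\mapsto\vartheta+\pi/2$, and it increases on $[0,\pi/4)$. After folding onto this interval, the density is proportional to $\Gamma(\cos^2\vartheta)+\Gamma(\sin^2\vartheta)$, which is non-increasing by convexity. So $\mathbb E\cosh\kappa V$ is at most its value for a uniform angle. That value is the absolute moment of order $\kappa$ of the Cauchy law, namely $1/\cos(\pi\kappa/2)$. ∎

**Lemma 2.** *For any spectral measure $F$ and $\nu\ge1$, some symmetric measure supported on at most $\nu$ pairs $e^{\pm i\omega_j}$ has the same Fourier coefficients as $F$ up to order $2\nu-1$. If $F$ is non-degenerate, this measure has exactly $2\nu$ atoms, none of them real.*

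**Proof.** The function $\cos h\omega$ is a polynomial of degree $h$ in $\cos\omega$. Apply $\nu$-point Gauss quadrature (Szegő, 1975, Section 3.4) to the image of $F$ under $\omega\mapsto\cos\omega$. If that image has at most $\nu$ support points, use $F$ itself. ∎

By Lemma 2 with $\nu=k$, we may assume that for $t=1,\dots,2k-1$,
$$Y_t=\sum_{j=1}^kb_j(\xi_{2j-1}\cos\omega_jt+\xi_{2j}\sin\omega_jt),$$
with constants $b_j\ge0$ and independent standard normal $\xi_i$. The Hankel matrix of a sinusoid has rank at most two. Thus $\det H_k=P(\xi_1,\dots,\xi_{2k})$, where the polynomial $P$ has degree at most two in each variable.

Either $P\equiv0$, or $P\ne0$ almost surely. If $F$ is non-degenerate, then $(Y_1,\dots,Y_{2k-1})$ has a density, and the second case holds.

Let $P\not\equiv0$ and $\Psi=\log|P|$. Let $\Psi^{(i)}$ be obtained by replacing $\xi_i$ with an independent copy. Conditionally on the other variables, Lemma 1 bounds the expectation of $\exp\{\lambda(\Psi-\Psi^{(i)})\}$ by $1/\cos\pi\lambda$. Replacing the variables one at a time shows that the difference of two independent copies of $\Psi$ is integrable. Hence so is $\Psi$.

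The Doob martingale differences of $\Psi$ are $\Delta_i=\mathbb E(\Psi-\Psi^{(i)}\mid\xi_1,\dots,\xi_i)$. By Jensen's inequality,
$$\mathbb E(e^{\lambda\Delta_i}\mid\xi_1,\dots,\xi_{i-1})\le1/\cos\pi\lambda,$$
and (1) follows by iteration. Since $-\log\cos\pi\lambda\le6\lambda^2$ for $|\lambda|\le1/4$, we obtain
$$\mathbb Ee^{\lambda(\Psi-\mathbb E\Psi)}\le e^{12k\lambda^2},\qquad|\lambda|\le1/4.\tag{3}$$

Markov's inequality with $\lambda=\pm\sqrt{x/k}/4$ gives $\mathbb P(|\Psi-\mathbb E\Psi|>7\sqrt{kx})\le2e^{-x}$, which is (i).

For (ii), homogeneity lets us take $\gamma=0$. The eigenvalues of $\mathbf T_{2k-1}(F)^{-1}\mathbf T_{2k-1}(G)$ lie in $[e^{-\beta},e^\beta]$. The Kullback–Leibler divergence of the law under $G$ from that under $F$ is therefore at most $k(e^\beta-1-\beta)\le k\beta^2$. The Donsker–Varadhan inequality and (3), with $\lambda=\pm\beta/4$, give
$$|\mathbb E_G\Psi-\mathbb E_F\Psi|\le(4/\beta)(k\beta^2+3k\beta^2/4)=7k\beta.$$
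Multiplying by $2/k$ completes the proof. ∎

## Appendix B: Proof of Theorem 2

**Lemma 3.** *Suppose that every flagged interval covers a change-point. Then the output is valid. If, in addition, a flagged interval $J$ of length at most $\delta/4$ covers $\eta_q$, where $\delta\le\delta_q$, then $\eta_q$ is isolated within $\delta/4$.*

**Proof.** Validity is immediate. Some output interval $J'$, no longer than $J$, meets $J$. The union $J\cup J'$ has length at most $\delta/2$ and covers $\eta_q$, so it covers no other change-point. Hence $J'$ covers $\eta_q$ and no other. ∎

Given $\delta\le\delta_q$, the *target block* is the block $B_{w,i}$ that contains $\eta_q$, where $w$ is the power of two in $(\delta/40,\delta/20]$. The three blocks before it and the block after it lie in the two segments adjacent to $\eta_q$.

Consider all $(j,w,i)$ such that $k\ge x_w$ and series $j$ is a stationary Gaussian stretch on $B_{w,i}$ with non-zero determinant. Let $\Omega$ be the event that
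$$|L^{(j)}_{w,i}-\mathbb EL^{(j)}_{w,i}|\le14\sqrt{x_w/k}$$
for all of them. By Theorem 1(i),
$$\mathbb P(\Omega^c)\le\sum_wd\,\frac Tw\,2e^{-x_w}=\sum_w\frac{\alpha w}{4T}\le\frac\alpha2.$$

**(a)** On $\Omega$, no series flags an interval on which it is stationary, because the two blocks that are compared have the same law. Lemma 3 gives validity.

**(b)** At the target block, Theorem 1(ii) gives $|\mathbb ED^{(j)}_{w,i}|\ge\theta/2$. Condition (2) with a large $C$ implies $k>112^2x_w/\theta^2$. On $\Omega$, therefore,
$$|D^{(j)}_{w,i}|\ge\theta/2-28\sqrt{x_w/k}>28\sqrt{x_w/k},$$
and Lemma 3 applies.

**(c)** On $\Omega$, every change-point is isolated within $\delta/4$, so $\widehat N=N$. The gap between the neighbours of the $q$th output interval lies in $(\eta_{q-1},\eta_{q+1}]$ and contains the interval used in (b). The series that flag an interval in this gap are thus exactly those with a gain change at $\eta_q$. Hence Step 3 selects a non-random series $j_q$ on $\Omega$.

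For each scale $w\le\delta/12$, let $i^*$ index the block that contains $\eta_q$. Let $\Omega_{q,w}$ be the event that $|L-\mathbb EL|\le\theta/10$ for series $j_q$ on the twelve blocks with $1\le|i-i^*|\le6$. By Theorem 1(i), it fails with probability at most $24e^{-k\theta^2/140^2}$. Choose a power of two $w_*\asymp\theta^{-2}\log(N/\alpha)$ so that these probabilities, summed over $q$ and $w\ge w_*$, total at most $\alpha/2$.

On $\Omega_{q,w}$, we have $|D_{w,i^*}|\ge0.3\theta$, whereas $|D_{w,i}|\le0.2\theta$ for $2\le|i-i^*|\le5$. If the block chosen at scale $2w$ is within one block of the correct one, then $i^*$ is among the six candidates at scale $w$. The maximizer is then again within one block of $i^*$.

The starting block has this property. By induction, the property persists down to scale $w_*$, unless the starting scale is already smaller. All later moves add up to at most $2w_*$, so $|\widehat\eta_q-\eta_q|\le4w_*$. ∎

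## Appendix C: Proof of Theorem 3

Here constants may depend on $K$, but not on $A$ unless stated. Fix $(w,i)$, and let $V_j,V_j'$ be the statistics $W_j,W_j'$ computed from $Z^{(j)}$.

These two variables have the same law, by stationarity. They are symmetric, since reversing time preserves both the law of $Z^{(j)}$ and the Hankel determinants, while it swaps the two blocks. By (3) and the Cauchy–Schwarz inequality,
$$\mathbb Ee^{\lambda V_j}\le e^{192\lambda^2},\qquad|\lambda|\le\sqrt k/16.\tag{4}$$

If the five blocks lie in one segment, or if $B_{w,i}$ is a target block, then
$$S(g)=\sum_jG_j,\qquad G_j=g(V_j+\mu_j)-g(V_j'),$$
where $\mu_j$ is $\sqrt k$ times the jump in the log-variance. Note that $\mathbb EG_j=0$ when $\mu_j=0$.

**Moment bounds.** Each of our functions $g$ is 1-Lipschitz, so $G_j$ differs from a constant by at most $|V_j|+|V_j'|$. Then (4) gives
$$\log\mathbb Ee^{\lambda(G_j-\mathbb EG_j)}\le C\lambda^2,\qquad|\lambda|\le c\sqrt k.\tag{5}$$

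Now let $\mu_j=0$ and $g=g_l$, with $1\le\tau=\tau_l\le\sqrt k$, and put $\kappa=\tau/384$. For $|\lambda|\le\kappa/2$,
$$G_j^2e^{|\lambda G_j|}\le C\{e^{\kappa(|V_j|-\tau)}+e^{\kappa(|V_j'|-\tau)}\}.$$
By (4), the right-hand side has mean at most $Ce^{-\tau^2/768}$. A Taylor expansion yields
$$\log\mathbb Ee^{\lambda G_j}\le C\lambda^2e^{-c\tau^2},\qquad|\lambda|\le c\tau.\tag{6}$$

We use Theorem 1 of Chen et al. (2015). It states that if the covariance matrix of jointly Gaussian vectors $\mathbf U_1,\dots,\mathbf U_d$ is at most $K$ times its block-diagonal part, then for non-negative functions $f_j$,
$$\mathbb E\prod_jf_j(\mathbf U_j)\le\prod_j\{\mathbb Ef_j(\mathbf U_j)^K\}^{1/K}.$$
Suppose that the bounds (5) or (6) sum over $j$ to $v\lambda^2$, for $|\lambda|\le b$. Markov's inequality then shows that, for either sign,
$$\mathbb P\big\{\pm(S-\mathbb ES)>2\sqrt{vKy}+2Ky/b\big\}\le e^{-y}.\tag{7}$$

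**Validity.** For large $A$, we have $de^{-c\tau_l^2}\le s_l^2/(x+l)$, because $d=4^ls_l^2/x$. Also $x+l\le s_l\tau_l^2/A$ and $\tau_l\ge\sqrt A$. Under stationarity, (6) and (7) with $y=x+l$ give
$$S(g_l)\le C(s_l+s_l\tau_l/A)\le s_l\tau_l/2.$$
Likewise, (5) and (7) with $y=x$ give $S(g_*)\le A(\sqrt{dx}+x)$. We now fix $A$ large enough for these bounds and for those in the next paragraph.

**Power when $s\le C_1\sqrt{dx}$.** The constant $C_1\ge1$ is chosen below. At the target block, take the smallest $l$ with $s_l\le s$. Then $s_l\ge s/(2C_1)$ and $\tau_l^2\le C'\rho(s,\delta)$, where $C'$ depends on $A$ and $C_1$. The hypothesis therefore gives $k\theta^2\ge9\tau_l^2$.

Each changing series has $|\mu_j|\ge3\tau_l$, so $\mathbb EG_j\ge2\tau_l-2\mathbb E|V_j|\ge\tau_l$. Apply (5) to these series and (6) to the others. With probability at least $1-e^{-x}$,
$$S(g_l)\ge s\tau_l-C\{\sqrt{s(x+l)}+s_l+(x+l)/\tau_l\}\ge s\tau_l(1-C/\sqrt A)>s_l\tau_l/2.$$

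**Power when $s>C_1\sqrt{dx}$.** In this case $x\le d$. By the symmetry of $V_j$, the mean of $G_j$ for $g_*$ is that of
$$\tfrac12\{g_*(V_j+\mu_j)+g_*(V_j-\mu_j)\}-g_*(V_j).$$
This is non-negative. It is at least $c\min(\mu_j^2,1)$ on the event $|V_j|\le C$, which has probability at least $1/2$. Hence $\mathbb ES(g_*)\ge cs\min(k\theta^2,1)$.

Since $\rho(s,\delta)\ge c\sqrt{dx}/s$ here, this mean exceeds $4A\sqrt{dx}$ when $C_1$ and the constant in the theorem are large. By (7), the interval is flagged with probability at least $1-e^{-x}$.

Each pair $(w,i)$ contributes a failure probability of at most $4e^{-x}$, and $\sum_w(T/w)\,4e^{-x}\le\alpha$. Lemma 3 completes the proof. ∎

## Appendix D: Proof of Proposition 1

We use the standard second moment argument. Let $\Lambda_1,\dots,\Lambda_M$ be independent, identically distributed likelihood ratios under $\mathbb P_0$, with average $\bar\Lambda$. Suppose that a test with rejection region $E$ separates $\mathbb P_0$ from all $M$ alternatives, with errors at most $\alpha$. Then
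$$1/2\le\mathbb E_0\{(\bar\Lambda-1)1_E\}\le(\alpha\,\mathbb E_0\Lambda_1^2/M)^{1/2},$$
and so
$$\mathbb E_0\Lambda_1^2\ge M/(4\alpha).\tag{8}$$
Also, the likelihood ratios of $N(0,1+a)$ and $N(0,1+b)$ with respect to $N(0,1)$ have cross-moment $(1-ab)^{-1/2}$.

**(a)** Take $M=\lfloor T/\delta\rfloor-2$ disjoint interior blocks of length $\delta$. On one of them, give a uniformly random set $\mathcal S$ of $s$ series the variances $1\pm2\theta$, with independent random signs. Let $u=4\theta^2\le1/4$, and let $\mathcal S'$ be an independent copy of $\mathcal S$. Then
$$\mathbb E_0\Lambda_1^2=\mathbb E(1+b)^{|\mathcal S\cap\mathcal S'|},\qquad1+b=\tfrac12\{(1-u)^{-\delta/2}+(1+u)^{-\delta/2}\}.$$
We have $1+b\le e^{\delta u}$, and Taylor's formula gives $b\le\delta^2u^2e^{\delta u}\le(e^{\delta u}-1)^2$. Comparing sampling without and with replacement (Hoeffding, 1963, Theorem 4), we get
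$$\log\mathbb E_0\Lambda_1^2\le\min\{s\delta u,\ (e^{\delta u}-1)^2s^2/d\}.$$
With $y=\log\{M/(4\alpha)\}$, inequality (8) forces $\delta u\ge\max\{y/s,\log(1+\sqrt{dy}/s)\}$. Finally, $M\ge T/(3\delta)$ implies $y\ge c\log\{T/(\alpha\delta)\}$.

**(b)** Under $\mathbb P_0$, let the variance alternate between $1$ and $e^{-\theta}$ on segments of length $2\delta$. The $q$th alternative moves $\eta_q$ by $r$ into the adjacent segment of variance one. The affected stretches are disjoint, and
$$\mathbb E_0\Lambda_1^2=\{1-(1-e^{-\theta})^2\}^{-r/2}\le e^{r\theta^2}.$$
The estimator yields a test with errors at most $\alpha$, so (8) applies with $M=N$. ∎

## Appendix E: Proof of Theorem 4

Suppose that $J_{w,i}$ lies in one segment, with spectral measure $F$. The two arguments of $D(f,f',k)$ are then stationary Gaussian stretches with the same spectral measure,
$$(f^2+f'^2+2ff'\cos2w\omega)F.$$
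If instead the outer blocks lie in independent segments, the arguments are again stationary Gaussian stretches.

Rule 3 uses at most $dT^3$ determinants. By Theorem 1(i), with probability at least $1-\alpha$, all those that come from stationary Gaussian stretches and are non-zero satisfy $|L_k-\mathbb EL_k|\le14\sqrt{x/k}$. This proves validity. It remains to find filters for which $\mathbb ED$ is bounded below.

Let $F_*$ be a symmetric measure with $2\nu$ non-real atoms $z$ of masses $v(z)$, and let $n\le\nu$. For a set $S$ of $n$ atoms, put
$$Q(S)=\prod_{\{z,z'\}\subset S}|z-z'|^2\prod_{z\in S}v(z)^{1/2},\qquad Q^*(F_*)=\max_SQ(S).$$
The next lemma is in the spirit of Barvinok (1999).

**Lemma 4.** *For an absolute constant $C$, we have $|(n/2)\ell_n(F_*)-\log Q^*(F_*)|\le C\nu$.*

**Proof.** Write $Y_t=\sum_zv(z)^{1/2}\zeta_zz^t$. Here the $\zeta_z$ are standard complex normal variables, independent except that $\zeta_{\bar z}=\bar\zeta_z$. By the Cauchy–Binet formula,
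$$P=\det H_n=\sum_Sc_S\prod_{z\in S}\zeta_z,\qquad|c_S|=Q(S).$$
The Gram matrix of $1,\zeta,\bar\zeta,|\zeta|^2$ has its eigenvalues in $[1/3,3]$, and there are at most $4^\nu$ sets $S$. Taking tensor products gives
$$3^{-\nu}(Q^*)^2\le\|P\|_2^2\le12^\nu(Q^*)^2.$$

Jensen's inequality gives $\mathbb E\log|P|\le\log\|P\|_2$. For the reverse bound, hypercontractivity gives $\|P\|_4\le3^{n/2}\|P\|_2$ (Janson, 1997, Chapter 5). Together with Hölder's inequality, $\|P\|_2\le\|P\|_{1/4}^{1/15}\|P\|_4^{14/15}$, this yields $\|P\|_2\le3^{7n}\|P\|_{1/4}$. Finally, (3) gives $\log\|P\|_{1/4}\le\mathbb E\log|P|+3n$. ∎

**Step 1: the filters.** Let $\beta\in(0,1]$, to be chosen later. By the Weierstrass theorem, some pair $(a,h)$ in the enumeration satisfies
$$a^2\le e^\varphi+1,\qquad\sqrt{\cosh\varphi}\le h\le\sqrt{1+\cosh\varphi},\qquad\Big|\log\frac{a^2e^\varphi+1}{a^2+e^\varphi}-\log h^2\Big|\le\beta.$$
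Put $F'=(a^2+e^\varphi)F$ and $u=h^2-1\ge0$. At the target block, the arguments of $D(h^ma,h^m,n)$ have spectral measures $h^{2m}(a^2e^\varphi+1)F$ and $h^{2m}F'$. By Theorem 1(ii),
$$\mathbb ED(h^ma,h^m,n)\ge\ell_n(h^{2m+2}F')-\ell_n(h^{2m}F')-14\beta.\tag{9}$$
We bound the sum of these increments over $m$. The constants $c,c_1,c_2,\varepsilon_1$ below depend only on $\varepsilon$ and $\|\varphi\|_\infty$, and not on $\beta$.

**Step 2: the oracle's information.** Since $I_n\ge\varepsilon n$, at least $\varepsilon n/(2\|\varphi\|_\infty^2)$ of the $|u_i|$ are at least $\sqrt{\varepsilon/2}$. At least half of these $u_i$ have the same sign. Their generalized eigenvectors span a space $\mathcal V$ of complex polynomials of degree less than $n$, with $\dim\mathcal V\ge2\varepsilon_1n$, on which
$$\Big|\int|\psi|^2(e^\varphi-1)\,dF\Big|\ge c\int|\psi|^2dF.$$
Now use the Cauchy–Schwarz inequality, the bound $(e^\varphi-1)^2\le2e^{2\|\varphi\|_\infty}u$, and the comparability of $F$ and $F'$. They give
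$$\int|\psi|^2u\,dF'\ge c_1\int|\psi|^2dF',\qquad\psi\in\mathcal V.\tag{10}$$

Let $M\ge1$ be an integer and $\nu=M\deg h+n$. Let $F_*$ be the measure given by Lemma 2 for $F'$. Replacing $F'$ by $F_*$ changes neither side of (10), nor $\ell_n(F')$, nor $\ell_n(h^{2M}F')$.

On the unit circle, put $\mathcal B=\{u\ge c_1/2\}$ and $\mathcal B^+=\{u\ge c_1/4\}$. Let $r\in(0,1]$ be a lower bound on the distance from $\mathcal B$ to the rest of the circle outside $\mathcal B^+$. It depends only on $h$ and $c_1$.

As $u$ is bounded, (10) shows that $\mathcal B$ carries a fixed fraction of the mass of $|\psi|^2F_*$. So for every non-zero $\psi\in\mathcal V$ there is an atom $z_*\in\mathcal B$ with
$$v(z_*)|\psi(z_*)|^2\ge(c/\nu)\max_yv(y)|\psi(y)|^2>0.\tag{11}$$

**Step 3: an exchange argument.** We adapt the classical argument for Fekete points. Let $S$ be a set of $n$ atoms with $|S\cap\mathcal B^+|<\varepsilon_1n$. We claim that some $y\in S\setminus\mathcal B^+$ can be replaced by an atom of $\mathcal B\setminus S$ so that $Q$ is multiplied by at least
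$$\chi=n^{-2}(1+4/r)^{-n}(c/\nu)^{1/2}.$$

Let $R(z)=\prod_{y\in S\cap\mathcal B^+}(z-y)$. By counting dimensions, some non-zero $\psi\in\mathcal V$ is divisible by $R^2$. Take $z_*$ from (11). It is not in $S$, because $\psi(z_*)\ne0$.

Factorize $\psi=R^2\psi_1\psi_2$, where $\psi_1$ collects the zeros of $\psi/R^2$ at distance less than $r/2$ from $z_*$. For $y$ on the circle outside $\mathcal B^+$, a factor-by-factor comparison gives
$$|\psi_1(y)|\ge|\psi_1(z_*)|,\qquad|\psi_2(y)|\le(1+4/r)^n|\psi_2(z_*)|.$$
The polynomial $\Pi=R\psi_2$ satisfies $\Pi^2=\psi\psi_2/\psi_1$. By (11), for all $y\in S\setminus\mathcal B^+$,
$$v(y)^{1/2}|\Pi(y)|^2\le(1+4/r)^n(\nu/c)^{1/2}\,v(z_*)^{1/2}|\Pi(z_*)|^2.\tag{12}$$

Moreover, $\Pi$ has degree less than $n$ and vanishes on $S\cap\mathcal B^+$. Writing $e_y$ for the Lagrange basis polynomials of $S$, we have
$$\Pi(z_*)=\sum_{y\in S\setminus\mathcal B^+}\Pi(y)e_y(z_*).$$
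Hence $|\Pi(y)e_y(z_*)|\ge|\Pi(z_*)|/n$ for some $y\in S\setminus\mathcal B^+$. Replacing this $y$ by $z_*$ multiplies $Q$ by $|e_y(z_*)|^2\{v(z_*)/v(y)\}^{1/2}$, which is at least $\chi$ by (12). This proves the claim.

**Step 4: conclusion.** Start from a maximizer of $Q$. After at most $n$ exchanges, we reach a set with at least $\varepsilon_1n$ atoms in $\mathcal B^+$. Passing from $F_*$ to $h^{2M}F_*$ multiplies $Q(S)$ by $\prod_{z\in S}h(z)^M$, and $h\ge1$. Therefore
$$\log Q^*(h^{2M}F_*)-\log Q^*(F_*)\ge\tfrac12M\varepsilon_1n\log(1+c_1/4)+n\log\chi.$$
Put $c_2=\frac12\varepsilon_1\log(1+c_1/4)$. By Lemma 4,
$$\ell_n(h^{2M}F')-\ell_n(F')\ge2c_2M-2n\log(1+4/r)-C\log\nu-C\nu/n.$$

Choose $\beta=\min(1,c_2/28)$, which fixes $a$, $h$ and $r$. Take $M=\lceil C_1n\rceil$ with $C_1=4c_2^{-1}\log(1+4/r)$. Then $\nu/n$ is bounded in terms of $\varphi$ and $\varepsilon$. The right-hand side is thus at least $c_2M$ for all $n\ge n_0(\varphi,\varepsilon)$. Hence one of the increments in (9) with $m<M$ is at least $c_2$, and for this $m$,
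$$\mathbb ED(h^ma,h^m,n)\ge c_2/2.$$

Take the target block for $\delta=Cn$, with $C=C(\varphi,\varepsilon)$ large. Its length is large enough for Rule 3 to include this statistic. The condition $n\ge C\log(dT/\alpha)$ ensures that $n\ge\max(n_0,x)$ and $c_2/2>56\sqrt{x/n}$. The interval is therefore flagged, and Lemma 3 completes the proof. ∎

## References

Baranowski, R., Chen, Y. and Fryzlewicz, P. (2019). Narrowest-over-threshold detection of multiple change points and change-point-like features. *J. R. Statist. Soc. B*, 81, 649–672.

Barvinok, A. (1999). Polynomial time algorithms to approximate permanents and mixed discriminants within a simply exponential factor. *Random Structures Algorithms*, 14, 29–61.

Bastian, P., Tieplova, D., Dörnemann, N. and Kutta, T. (2026). Change point detection and localization in high-dimensional time series. arXiv:2608.14344.

Beguin, J.-M., Gouriéroux, C. and Monfort, A. (1980). Identification of a mixed autoregressive-moving average process: the corner method. In *Time Series* (O. D. Anderson, ed.). North-Holland.

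Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved Hölder and reverse Hölder inequalities for Gaussian random vectors. *Adv. Math.*, 280, 643–689.

Cho, H. and Fryzlewicz, P. (2015). Multiple-change-point detection for high dimensional time series via sparsified binary segmentation. *J. R. Statist. Soc. B*, 77, 475–507. arXiv:1611.08639.

Davis, R. A., Lee, T. C. M. and Rodriguez-Yam, G. A. (2006). Structural break estimation for nonstationary time series models. *J. Amer. Statist. Assoc.*, 101, 223–239.

Dette, H. and Tomecki, D. (2015). Hankel determinants of random moment sequences. arXiv:1508.00617.

Fryzlewicz, P. (2024). Narrowest significance pursuit: inference for multiple change-points in linear models. *J. Amer. Statist. Assoc.*, 119, 1633–1646.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.*, 58, 13–30.

Inclán, C. and Tiao, G. C. (1994). Use of cumulative sums of squares for retrospective detection of changes of variance. *J. Amer. Statist. Assoc.*, 89, 913–923.

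Janson, S. (1997). *Gaussian Hilbert Spaces*. Cambridge University Press.

Khaleghi, A. and Ryabko, D. (2013). A consistent clustering-based approach to estimating the number of change-points in highly dependent time-series. arXiv:1302.3407.

Liu, H., Gao, C. and Samworth, R. J. (2021). Minimax rates in sparse, high-dimensional change point detection. *Ann. Statist.*, 49, 1081–1112.

Luo, X., Xu, C., Xu, H., Madrid Padilla, C. M. and Wang, D. (2026). Optimal detection of general moment changes: simultaneous mean and covariance change detection and beyond. arXiv:2609.36594.

Moen, P. A. J. (2024). Minimax rates in variance and covariance changepoint testing. arXiv:2405.07757.

Pilliat, E., Carpentier, A. and Verzelen, N. (2023). Optimal multiple change-point detection for high-dimensional data. *Electron. J. Statist.*, 17, 1240–1315.

Pisarenko, V. F. (1973). The retrieval of harmonics from a covariance function. *Geophys. J. R. Astr. Soc.*, 33, 347–366.

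Preuss, P., Puchstein, R. and Dette, H. (2015). Detection of multiple structural breaks in multivariate time series. *J. Amer. Statist. Assoc.*, 110, 654–668.

Simon, B. (2005). *Orthogonal Polynomials on the Unit Circle, Part 1*. American Mathematical Society.

Szegő, G. (1975). *Orthogonal Polynomials*, 4th edn. American Mathematical Society.

Taqqu, M. S. (1975). Weak convergence to fractional Brownian motion and to the Rosenblatt process. *Z. Wahrsch. Verw. Gebiete*, 31, 287–302.

Wang, D., Yu, Y. and Rinaldo, A. (2021). Optimal covariance change point localization in high dimensions. *Bernoulli*, 27, 554–575.

Zhang, X. and Chan, K.-S. (2023). Spectral change point estimation for high dimensional time series by sparse tensor decomposition. arXiv:2305.10656.
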